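\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\MO}{\texttt{micrOMEGAs}}
\newcommand{\rp}{\rho_\phi}
\newcommand{\Gp}{\Gamma_\phi}

\title{Dark matter from late decays:\\Beyond the symmetric Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MO~7 computes the relic density of $N$-component dark matter in non-standard cosmologies with one number density per component, so that particles and antiparticles are equally abundant. We remove this restriction and show that it can fail even if all interactions are invariant under charge conjugation. A late-decaying field can make the symmetric solution unstable, and a minute initial excess then grows until it carries almost all of the dark matter. We derive an exact equation for the asymmetries which requires no new cross sections. For cold dark matter stabilized by an abelian symmetry, we prove that symmetric steady states are linearly stable against asymmetries if $N\le2$, and that they can be unstable if $N=3$. For a renormalizable four-component model, we obtain the relic density of the asymmetric phase in closed form, with two-sided error bounds that hold for every expansion history. The size of the initial excess enters the lower bound only logarithmically. The symmetric equations underestimate this relic density by a factor that grows without bound with the injection rate, and that exceeds $10^5$ in an example with an initial excess of one particle per $10^{20}$ injected.
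\end{abstract}

\section{Introduction}
The abundance of dark matter (DM) depends on the history of the Universe before nucleosynthesis. A long-lived field $\phi$ can change the expansion rate, dilute a thermal relic, and produce DM in its decays~\cite{Moroi,Giudice,Gelmini}. \MO~7~\cite{MO7} includes all three effects for generic models, and extends to them the $N$-component equations of Ref.~\cite{MO6}. More recently, a general solver for momentum-dependent Boltzmann equations has been presented, which dispenses with kinetic equilibrium and classical statistics~\cite{Shergold}.

Here we remove a different assumption. In the $N$-component equations of Refs.~\cite{MO7,MO6}, a particle and its antiparticle share one number density. This looks harmless when the interactions and the decays of $\phi$ respect charge conjugation, $C$, since a symmetric initial state then remains symmetric. However, the symmetric solution describes the Universe only if it is stable, and a calculation that imposes the symmetry cannot test this.

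Unequal densities have been studied extensively in the context of asymmetric DM. One line of work takes a conserved asymmetry as an input and follows the annihilation of the symmetric part~\cite{Graesser,Iminniyaz}, also in non-standard cosmologies~\cite{Huh} and with several components~\cite{Bas}. Another generates the asymmetry with $CP$-violating reactions, such as semi-annihilation~\cite{Ghosh}, or with the help of a second species that is already asymmetric~\cite{Blinov}. In these scenarios, the final asymmetry is controlled by the amount of symmetry breaking that is put in. In the regime found below it is controlled, at leading order, by $C$-even quantities alone.

The underlying idea comes from chemistry. Frank~\cite{Frank} observed that two mirror-image molecules which catalyse their own production and destroy each other evolve towards a state of one handedness. Kondepudi and Nelson studied this transition in open systems with a small bias~\cite{Kondepudi}, and imperfect catalysis is discussed in Ref.~\cite{Avetisov}. Reactions that turn one dark particle into two are also known, from ``zombie'' freeze-out~\cite{Kramer} and from exponential DM production~\cite{Bringmann,Hryczuk}, where they act on the total abundance. To our knowledge, it has not been noticed that such reactions realize Frank's instability between stable DM particles and their antiparticles. This is not automatic, because crossing symmetry and the stability of DM both work against it.

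Our results are the following:
\begin{itemize}
\item An extension of the $N$-component equations of \MO~7 to unequal particle and antiparticle densities, with a linear stability test for any symmetric solution.
\item A proof that the instability of a cold symmetric steady state needs at least three components, and an example with three.
\item The exact threshold of the instability in a renormalizable four-component model.
\item The relic density of this model in closed form, with explicit error bounds, for an arbitrary cosmological background. This is our main result, Eq.~\eqref{eq:main}.
\item An upper bound on the prediction of the symmetric equations, which shows that their error is unbounded.
\end{itemize}
All results are analytic.

Section~\ref{sec:general} presents the extended equations and the cases in which the symmetric ones are safe. The model is introduced in Section~\ref{sec:model}, and its relic density is derived in Section~\ref{sec:relic}. The bounds are evaluated for a sample point in Section~\ref{sec:sample}, and we conclude in Section~\ref{sec:conclusion}. Appendix~\ref{app} gives the cross sections and the three-component example.

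\section{Dark matter asymmetries in non-standard cosmological histories}\label{sec:general}

\subsection{The background}
In Ref.~\cite{MO7}, the energy density $\rp$ and the entropy density $s$ of the thermal bath obey
\begin{equation}\label{eq:bg}
\frac{d\rp}{dt}+3(1+w)H\rp=-\Gp\rp\,,\qquad
\frac{ds}{dt}+3Hs=\frac{\Gp\rp}{T}\,,\qquad
H^2=\frac{8\pi}{3m_P^2}(\rp+\rho_R)\,,
\end{equation}
where $\rho_R$ is the energy density of the bath and the width $\Gp$ is a power of the scale factor $a$. We set $a=1$ at the initial time $t_I$. A dark particle $p$ is injected at the rate $b_p\Gp\rp$ per unit volume, where $b_p$ is its mean multiplicity per decay divided by $m_\phi$. Following Ref.~\cite{MO7}, we take DM to be homogeneous and in kinetic equilibrium with the bath, and we neglect its effect on the background.

Our main result does not rely on Eq.~\eqref{eq:bg}. It holds for any continuous $a(t)>0$ and $\Gp\rp\ge0$, and thus also for several decaying fields. By early matter domination we mean the particular case $w=0$ with constant $\Gp$.

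\subsection{Dark matter}
We consider $N$ stable components, each made of one particle $p$ and its antiparticle $\bar p$, which may coincide. They carry charges $Q_{\bar p}=-Q_p$ under an abelian group, and the bath is neutral. We assume that \emph{the charges of all dark particles and antiparticles are non-zero and pairwise different}. This is the usual situation in multi-component models~\cite{DEramo,Yaguna}, since two states of equal charge could mix or decay into one another.

A $2\to2$ reaction $r$ with initial particles $p_r$ and $q_r$ occurs at the rate $R_r=c_r\,n_{p_r}n_{q_r}$ per unit volume. Here $c_r=\langle v\sigma_r\rangle$, with an extra factor $1/2$ if $p_r=q_r$. Bath particles enter with their equilibrium densities. If the reaction removes a net number $s_{pr}$ of particles $p$, then
\begin{equation}\label{eq:np}
\frac{dn_p}{dt}+3Hn_p=b_p\Gp\rp-\sum_r s_{pr}R_r\,.
\end{equation}
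We assume exact $C$ invariance: $b_{\bar p}=b_p$, and $c_{\bar r}=c_r$ for the conjugate reaction $\bar r$.

Let $\hat n_p=(n_p+n_{\bar p})/2$, $\Delta_p=n_p-n_{\bar p}$ and $\hat R_r=c_r\hat n_{p_r}\hat n_{q_r}$. Since the rates are bilinear,
\begin{equation}\label{eq:bilinear}
\frac{R_r+R_{\bar r}}{2}=\hat R_r+\frac{c_r}{4}\Delta_{p_r}\Delta_{q_r}\,,\qquad
R_r-R_{\bar r}=c_r\left(\hat n_{q_r}\Delta_{p_r}+\hat n_{p_r}\Delta_{q_r}\right).
\end{equation}
We denote the components that are not self-conjugate by $\chi_i$. Let $u_{ri}$ be the number of $\chi_i$ minus the number of $\bar\chi_i$ in the initial state of $r$, and let $v_{ri}$ be the amount by which the reaction lowers this number. Both change sign under $r\to\bar r$. Averaging each reaction with its conjugate in Eq.~\eqref{eq:np} gives
\begin{align}
\frac{d\hat n_p}{dt}+3H\hat n_p&=b_p\Gp\rp-\sum_r s_{pr}\left(\hat R_r+\frac{c_r}{4}\Delta_{p_r}\Delta_{q_r}\right),\label{eq:mean}\\
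\frac{d\Delta_i}{dt}+3H\Delta_i&=-\sum_jW_{ij}\Delta_j\,,\qquad
W_{ij}=\frac12\sum_r\hat R_r\,\frac{v_{ri}\,u_{rj}}{\hat n_j}\,.\label{eq:asym}
\end{align}
No expansion in $\Delta$ has been made. For $\Delta=0$, Eq.~\eqref{eq:mean} is the $N$-component system of Ref.~\cite{MO7}, with $2\hat n_i$ as the density of the component $\chi_i$. We refer to it as the symmetric equations.

The matrix $W$ contains only cross sections that already enter the symmetric equations, now resolved by channel. To test a symmetric solution, it is enough to integrate the linear equation~\eqref{eq:asym} along it.

We call the dark sector \emph{cold} when the temperature is so low that endothermic reactions and reactions initiated by bath particles can be dropped. Every remaining reaction has two dark particles in its initial state. Consider a cold sector with constant ($s$-wave) cross sections deep in early matter domination, where $\rp\propto H^2\propto a^{-3}$. There
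\begin{equation}\label{eq:autonomous}
\frac{dn}{dt}+3Hn=H^2\left(\frac{d}{d\ln a}+\frac32\right)\frac{n}{H}\,,
\end{equation}
so Eqs.~\eqref{eq:mean} and~\eqref{eq:asym} become autonomous in the variables $n/H$. A \emph{steady state} is a solution with constant $n_p/H$. Around a symmetric steady state, an eigenvalue $\lambda$ of $W/H$ gives a mode
\begin{equation}\label{eq:mode}
\Delta/\hat n\propto a^{-3/2-\lambda}\,.
\end{equation}

\subsection{Validity of the symmetric equations}\label{sec:validity}
Under the above assumptions, the following statements hold for any cross sections and any positive densities.
\begin{itemize}
\item[\textit{i})] If only one component is not self-conjugate, then $a^3|\Delta|$ never increases, in any background and at any temperature.
\item[\textit{ii})] If every $\hat R_r$ equals the rate of the inverse reaction, as in chemical equilibrium, the eigenvalues of $W$ are real and non-negative.
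\item[\textit{iii})] If $N\le2$ and the sector is cold, no eigenvalue of $W$ has a negative real part. All symmetric steady states are then linearly stable against asymmetries.
\end{itemize}
Statement \textit{i}) covers the one-component equation of Ref.~\cite{MO7}, including semi-annihilation. Statement \textit{iii}) is optimal: it fails for the three-component model of Appendix~\ref{app}.

To prove them, we call \emph{legs} of a reaction its incoming dark particles and the antiparticles of its outgoing dark particles. There are at most four legs, and their charges add up to zero. The number of $\chi_i$ legs minus the number of $\bar\chi_i$ legs is $v_{ri}$. Suppose that both $\chi_i$ and $\bar\chi_i$ are legs. The other legs, at most two, are then neutral in total. By the assumption on the charges, they are absent or form a pair $p,\bar p$. Thus $v_r=0$, and the reaction does not contribute to $W$. In every reaction that does contribute, the legs of a given component therefore have a common sign, and
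\begin{equation}\label{eq:sign}
u_{ri}=\omega_{ri}\,v_{ri}\quad\text{with}\quad 0\le\omega_{ri}\le1\,.
\end{equation}
Hence $W_{ii}\ge0$, which proves \textit{i}).

The inverse of $r$ has the vectors $u_r-v_r$ and $-v_r$ in place of $u_r$ and $v_r$. If the two rates agree, the pair contributes $\hat R_rv_{ri}v_{rj}/(2\hat n_j)$ to $W_{ij}$. The matrix $\hat n_i^{-1/2}W_{ij}\hat n_j^{1/2}$ is then symmetric and positive semi-definite, which proves \textit{ii}).

For \textit{iii}), we may assume by \textit{i}) that there are two components and that neither is self-conjugate. The trace of $W$ is non-negative, so it remains to show that $\det W\ge0$. We expand the determinant over pairs of reactions, as is done for chemical networks~\cite{Craciun}. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det W=\frac{1}{4\hat n_1\hat n_2}\sum_{r<r'}\hat R_r\hat R_{r'}\,\det(v_r,v_{r'})\,\det(u_r,u_{r'})\,.
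\end{equation}
With $P=v_{r1}v_{r'2}$ and $P'=v_{r2}v_{r'1}$, the product of the two determinants is
\begin{equation}
(P-P')\,(\omega_{r1}\omega_{r'2}P-\omega_{r2}\omega_{r'1}P')\,,
\end{equation}
which is non-negative if $PP'\le0$.

If $PP'>0$, we can make all four entries of $v_r$ and $v_{r'}$ positive, by conjugating reactions and by exchanging the names $\chi_2$ and $\bar\chi_2$. These operations leave the product unchanged. The vector $(1,1)$ would imply $Q_1=-Q_2$, so both vectors belong to
\begin{equation}
\{(2,1),\ (3,1),\ (2,2),\ (1,2),\ (1,3)\}\,.
\end{equation}
Equal vectors contribute zero. The difference of two distinct vectors is neutral, so it cannot be $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Up to their order, three pairs remain:
\begin{equation}
(v_r,v_{r'})=\big((2,1),(1,3)\big),\quad\big((3,1),(1,2)\big),\quad\big((3,1),(1,3)\big)\,.
\end{equation}
In a cold sector two legs are incoming, so $u_r\in\{(2,0),(1,1)\}$ and $u_{r'}\in\{(1,1),(0,2)\}$. Both determinants are then non-negative. No term of Eq.~\eqref{eq:CB} is negative, which completes the proof.

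\section{The case of an autocatalytic dark sector}\label{sec:model}

\subsection{The model}
Frank's reaction would read $A\chi\to\chi\chi$. It requires $Q_A=Q_\chi$, and the heavier particle would then decay. We avoid this by splitting the catalysis into two steps.

Take two complex scalars $\chi_{1,2}$ of mass $m$, two real scalars $A_{1,2}$ of mass $M$, and two complex mediators $X_{1,2}$ of mass $m_X$. A light real scalar $\eta$ belongs to the bath. From now on $i=1,2$ and $j=3-i$. The interactions, with real couplings, are
\begin{equation}\label{eq:L}
-\mathcal L\supset\sum_i\left[X_i^\dagger\left(g\,A_i\chi_i+\frac{g'}{2}\chi_j^2\right)+\text{h.c.}\right]
+\frac{\eta^2}{2}\sum_i\left(\lambda_\chi|\chi_i|^2+\frac{\lambda_A}{2}A_i^2\right).
\end{equation}
They are invariant under $C$, and under a $Z_3\times Z_2\times Z_2$ symmetry with
\begin{equation}
\chi_1\sim(1,-,+),\quad\chi_2\sim(2,+,-),\quad A_1\sim(0,-,+),\quad A_2\sim(0,+,-),\quad X_i\sim(i,+,+)\,.
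\end{equation}
We take $m<M<3m$ and $m_X>M+m$. The mediators then decay promptly, while $\chi_i$ and $A_i$ are stable. The field $\phi$ decays into the bath and into pairs $A_iA_i$, with $b_{A_1}=b_{A_2}=b$.

We work in the cold regime, $T\ll m$ and $T\ll M-m$. The inelastic tree-level reactions and their values of $\langle v\sigma\rangle$ are
\begin{equation}\label{eq:reactions}
\begin{aligned}
&A_i\chi_i\to\chi_j\chi_j:\ k_s\,,\qquad&&A_i\bar\chi_j\to\bar\chi_i\chi_j:\ k_t\,,\qquad&&\chi_i\bar\chi_i\to\eta\eta:\ k_\chi\,,\\
&A_iA_i\to\chi_i\bar\chi_i:\ k_c\,,&&A_iA_i\to\eta\eta:\ k_A-k_c\,,
\end{aligned}
\end{equation}
together with their conjugates. The first reaction amplifies an excess of particles. The second is its crossed channel, and it erases the excess. As shown in Appendix~\ref{app},
\begin{equation}\label{eq:ratio}
\frac{k_t}{k_s}=2\left[\frac{m_X^2-(M+m)^2}{m_X^2+m(M-m)}\right]^2.
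\end{equation}
The crossed channel dominates in the contact limit $m_X\to\infty$. We assume instead that $k_s>k_t$. For $M=2m$ this holds throughout $3m<m_X<5.7m$, so no tuning to the resonance is needed. We define
\begin{equation}
K=k_s+k_t\,,\qquad\theta=\frac{k_s-k_t}{k_s+k_t}\,.
\end{equation}

We use the comoving numbers $y_i=a^3n_{A_i}$, $z_i^+=a^3n_{\chi_i}$ and $z_i^-=a^3n_{\bar\chi_i}$. The comoving number of each $A_i$ injected up to the time $t$ is
\begin{equation}
Z(t)=\int_{t_I}^t b\,\Gp\rp\,a^3\,dt\,.
\end{equation}
A dot denotes the derivative with respect to $\tau=\int dt/a^3$. Equation~\eqref{eq:np} becomes
\begin{align}
\dot y_i&=\dot Z-y_i\left[k_s(z_i^++z_i^-)+k_t(z_j^++z_j^-)\right]-k_Ay_i^2\,,\label{eq:y}\\
\dot z_i^\pm&=-k_sy_iz_i^\pm+(2k_sy_j+k_ty_i)z_j^\pm+k_ty_j(z_i^\mp-z_i^\pm)+\frac{k_c}{2}y_i^2-k_\chi z_i^+z_i^-\,.\label{eq:z}
\end{align}
These equations preserve positivity, and no reaction increases the number of dark particles. Their solutions therefore exist at all times. The asymmetries $\delta_i=z_i^+-z_i^-$ obey
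\begin{equation}\label{eq:delta}
\dot\delta_i=-y_i(k_s\delta_i-k_t\delta_j)+2y_j(k_s\delta_j-k_t\delta_i)\,.
\end{equation}

\subsection{Onset of the asymmetry}
The strength of the injection is measured by the dimensionless parameter
\begin{equation}\label{eq:mu}
\mu^2=\left.\frac{k_A\,b\,\Gp\rp}{H^2}\right|_{t_I},
\end{equation}
which equals $3k_Ab\,\Gp m_P^2/(8\pi)$ if $\phi$ dominates at $t_I$. In this subsection only, we work deep in early matter domination and take densities that do not depend on $i$. We set $f=n_{A_i}/H$, $\xi=(n_{\chi_i}+n_{\bar\chi_i})/H$ and $\zeta=\Delta_i/H$. By Eq.~\eqref{eq:autonomous},
\begin{align}
\frac{df}{d\ln a}&=\frac{\mu^2}{k_A}-\frac32f-Kf\xi-k_Af^2\,,\label{eq:f}\\
\frac{d\xi}{d\ln a}&=\Big(Kf-\frac32\Big)\xi+k_cf^2-\frac{k_\chi}{2}(\xi^2-\zeta^2)\,,\label{eq:xi}\\
\frac{d\zeta}{d\ln a}&=\Big[(k_s-k_t)f-\frac32\Big]\zeta\,.\label{eq:zeta}
\end{align}
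This is a version of Frank's model in a flow reactor, with the expansion of the Universe as the outflow.

In a symmetric steady state, Eq.~\eqref{eq:xi} gives
\begin{equation}
k_\chi\xi=Kf-\tfrac32+\sqrt{(Kf-\tfrac32)^2+2k_\chi k_cf^2}\,,
\end{equation}
which increases with $f$. By Eq.~\eqref{eq:f}, $\mu^2$ then increases from $0$ to $\infty$ with $f$, so there is exactly one such state for each $\mu$. By Eq.~\eqref{eq:zeta}, an asymmetry grows around it if $f>f_c\equiv3/[2(k_s-k_t)]$. This is equivalent to
\begin{equation}\label{eq:muc}
\mu^2>\mu_c^2=\frac{9k_A}{4(k_s-k_t)^2}\left[k_s-k_t+k_A+\frac{K}{k_\chi}\left(2k_t+\sqrt{4k_t^2+2k_\chi k_c}\right)\right].
\end{equation}
Two asymmetric steady states exist exactly when this inequality holds. They have $f=f_c$ and
\begin{equation}
\xi=\frac{\mu^2/k_A-\frac32f_c-k_Af_c^2}{Kf_c}\,,\qquad
\zeta^2=\xi^2-\frac{2f_c}{k_\chi}\left(2k_t\xi+k_cf_c\right).
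\end{equation}
At large $\mu$, the density grows as $\mu$ in the symmetric state and as $\mu^2$ in the asymmetric ones. We show next that a large asymmetry is actually reached, and that it survives the decay of $\phi$.

\section{Relic density}\label{sec:relic}
The relic density is set by the comoving mass
\begin{equation}
E=M(y_1+y_2)+m\sum_i(z_i^++z_i^-)\,,\qquad
\Omega h^2\simeq2.74\times10^8~\text{GeV}^{-1}\,\frac{E}{s\,a^3}\,,
\end{equation}
evaluated once the reactions and the entropy injection have ended.

\subsection{Arbitrary background}
Consider any background on an interval $[t_I,t_f]$, and any non-negative initial densities with
\begin{equation}\label{eq:seed}
\delta_1(t_I)\ge0\,,\qquad\delta_2(t_I)\ge0\,,\qquad\delta_I\equiv\delta_1(t_I)+\delta_2(t_I)>0\,.
\end{equation}
A seed in one of the two species is enough, and negative seeds follow by conjugation. We do not assume equal densities for $i=1$ and $i=2$. Define two constants, which depend only on ratios of cross sections,
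\begin{equation}\label{eq:constants}
\kappa=\frac{k_s+\sqrt{k_s^2+k_\chi k_A/2}}{k_\chi}\,,\qquad B=\frac{k_A+2\kappa K}{k_s-k_t}\,.
\end{equation}
With $Z_f=Z(t_f)$, define also
\begin{equation}\label{eq:F}
F=\max\left\{\sup_{[t_I,t_f]}a^3\sqrt{\frac{b\,\Gp\rp}{k_A}}\,,\ \max_iy_i(t_I)\,,\ \max_i\frac{z_i^-(t_I)}{\kappa}\right\},\qquad
L=\ln\left[2+\frac{3\theta(Z_f+F)}{\delta_I}\right].
\end{equation}
Then the solution of Eqs.~\eqref{eq:y} and~\eqref{eq:z} satisfies
\begin{equation}\label{eq:main}
\boxed{\ -2\theta m\,(1+BL)\,F\ \le\ E(t_f)-2\theta m\,Z_f\ \le\ \left(2\theta m+4\kappa m+2M\right)F+\tfrac43m\,\delta_I\ }
\end{equation}
For a given background, interval and initial state, $Z_f$ is proportional to $b$, while $F$ grows as $\sqrt b$ and $L$ as $\ln b$. Therefore
\begin{equation}\label{eq:closed}
E(t_f)=2m\,\frac{k_s-k_t}{k_s+k_t}\,Z_f\left[1+\mathcal O\!\left(\frac{\ln b}{\sqrt b}\right)\right].
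\end{equation}
The number of surviving particles is a fraction $\theta$ of the number injected, however small the seed. Equation~\eqref{eq:main} is proved in four steps.

\paragraph{The heavy particles and the antiparticles remain rare.}
In Eq.~\eqref{eq:delta}, the coefficient of $\delta_j$ is $k_ty_i+2k_sy_j\ge0$. Both asymmetries therefore stay non-negative. Next, $\dot Z=a^6b\,\Gp\rp\le k_AF^2$. Hence $\dot y_i\le k_A(F^2-y_i^2)$, and
\begin{equation}\label{eq:yF}
y_i\le F\,.
\end{equation}
Let $z=z_i^-$ be the larger of $z_1^-$ and $z_2^-$ at a given time. Inserting $z_i^+=z+\delta_i$ in Eq.~\eqref{eq:z}, and using $k_c\le k_A$, we find
\begin{equation}
\dot z_i^-\le-(k_s-k_t)\,y_iz+\Big(2k_sFz+\frac{k_A}{2}F^2-k_\chi z^2\Big)+\delta_i\,(k_tF-k_\chi z)\,.
\end{equation}
The middle term has the positive root $z=\kappa F$, and $\kappa>k_t/k_\chi$. The right-hand side is thus negative for $z>\kappa F$, so that
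\begin{equation}\label{eq:zF}
z_i^-\le\kappa F\,.
\end{equation}

\paragraph{Two combinations of the asymmetries.}
Let $U_i=\delta_i+2\delta_j$ and $D_i=k_s\delta_i+k_t\delta_j$. Equation~\eqref{eq:delta} gives
\begin{equation}\label{eq:U}
\dot U_i=3y_i\,(k_s\delta_i-k_t\delta_j)=3y_i\left[\theta D_i+\frac{2k_sk_t}{K}(\delta_i-\delta_j)\right].
\end{equation}
The square bracket in Eq.~\eqref{eq:y} equals $D_i+2k_sz_i^-+2k_tz_j^-$. With Eqs.~\eqref{eq:yF} and~\eqref{eq:zF}, this yields
\begin{equation}\label{eq:ybounds}
\dot Z-y_iD_i-BF(k_s-k_t)\,y_i\ \le\ \dot y_i\ \le\ \dot Z-y_iD_i\,.
\end{equation}
The subscripts min and max will denote the smaller and the larger value over $i=1,2$, taken separately for each quantity. These functions are Lipschitz continuous in $\tau$. At almost every $\tau$, their derivative equals that of the member which attains the extremum, and the differential inequalities below are meant in this sense. We will use the relations
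\begin{equation}
U_i-U_j=-(\delta_i-\delta_j)\,,\qquad D_i-D_j=(k_s-k_t)(\delta_i-\delta_j)\,.
\end{equation}
They show that the index with the larger $\delta_i$ has the smaller $U_i$ and the larger $D_i$.

\paragraph{Upper bound.}
For the index with the smaller $\delta_i$, Eq.~\eqref{eq:U} gives $\dot U_{\max}\le3\theta\,y_{\max}D_{\min}$. Equation~\eqref{eq:ybounds} gives $\dot y_{\max}\le\dot Z-y_{\max}D_{\min}$. Hence $U_{\max}+3\theta(y_{\max}-Z)$ does not increase. Since $U_{\max}(t_I)\le2\delta_I$,
\begin{equation}\label{eq:Umax}
U_{\max}(t_f)\le2\delta_I+3\theta\,(Z_f+F)=\delta_I\,e^{L}\,.
\end{equation}

\paragraph{Lower bound.}
For the index with the larger $\delta_i$ we have $3(k_s\delta_i-k_t\delta_j)\ge3(k_s-k_t)\delta_i\ge(k_s-k_t)U_i$. The two forms of Eq.~\eqref{eq:U} then give
\begin{equation}\label{eq:Umin}
\dot U_{\min}\ge(k_s-k_t)\,y_{\min}U_{\min}\,,\qquad\dot U_{\min}\ge3\theta\,y_{\min}D_{\max}\,.
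\end{equation}
In particular, $U_{\min}\ge U_{\min}(t_I)\ge\delta_I>0$. We use these two inequalities to bound the two loss terms on the left of Eq.~\eqref{eq:ybounds}, written for the index with the smaller $y_i$:
\begin{equation}\label{eq:key}
\dot Z\le\dot y_{\min}+\frac{\dot U_{\min}}{3\theta}+BF\,\frac{d\ln U_{\min}}{d\tau}\,.
\end{equation}
Every term is a total derivative. The last one shows that each $e$-fold of growth of the asymmetry wastes at most an amount $BF$ of the injection. Integrating, and using Eqs.~\eqref{eq:yF} and~\eqref{eq:Umax}, we obtain
\begin{equation}\label{eq:Ulow}
U_{\min}(t_f)\ge3\theta\left[Z_f-(1+BL)F\right].
\end{equation}
Finally, $\delta_1+\delta_2=(U_1+U_2)/3$, so that
\begin{equation}
E=\frac m3\,(U_1+U_2)+2m\,(z_1^-+z_2^-)+M\,(y_1+y_2)\,.
\end{equation}
Equations~\eqref{eq:yF}, \eqref{eq:zF}, \eqref{eq:Umax} and~\eqref{eq:Ulow} now give Eq.~\eqref{eq:main}.

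\medskip
The proof uses only inequalities that hold at each instant, and two extensions follow directly. First, the branching ratios may differ. The lower bound on $E$ then holds with $Z_f$ computed from the smaller $b_{A_i}$, while $F$, $L$ and the upper bound use the larger one. Second, the cross sections may depend on the temperature, as long as $k_s>k_t$. One then uses the largest values of $\kappa$ and $B$ on the interval, the smallest $\theta$ as the prefactor in the lower bound on $E$, and the largest $\theta$ in $L$ and in the upper bound.

\subsection{Comparison with the symmetric solution}
Let $E_{\rm sym}$ be the comoving mass for a solution with $z_i^+=z_i^-=z_i$. All reactions in Eq.~\eqref{eq:reactions} release rest energy. Keeping only the losses from $A_iA_i$ and $\chi_i\bar\chi_i$ collisions, we have
\begin{equation}
\dot E_{\rm sym}\le2M\dot Z-(M-m)\,k_A\,(y_1^2+y_2^2)-2m\,k_\chi\,(z_1^2+z_2^2)\,.
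\end{equation}
The Cauchy--Schwarz inequality turns this into
\begin{equation}\label{eq:Esym}
\dot E_{\rm sym}\le2M\dot Z-\frac{k_A}{\ell}\,E_{\rm sym}^2\,,\qquad
\ell=\frac{2M^2}{M-m}+4m\,\frac{k_A}{k_\chi}\,.
\end{equation}
Since $\dot Z\le k_AF^2$, it follows that
\begin{equation}
E_{\rm sym}\le\max\left\{E_{\rm sym}(t_I),\ \sqrt{2M\ell}\,F\right\}.
\end{equation}
Both solutions share the same background and the same entropy. By Eq.~\eqref{eq:closed}, the ratio $\Omega/\Omega_{\rm sym}=E/E_{\rm sym}$ therefore grows at least as $\sqrt b$ in every background in which $\phi$ decays. Only the product of $b$ and the cross sections enters $F/Z_f$, so the same regime is reached by increasing the couplings.

\subsection{Early matter domination}
For $w=0$ and constant $\Gp$, the bounds can be expressed through $\mu$ without approximating the transition to radiation domination. We set $t_I=0$, and denote the initial values of $H$ and $\rp$ by $H_I$ and $\rho_I$. We take the dark sector to be initially empty, apart from the seed. The limit $t_f\to\infty$ exists, because $E-2MZ$ is non-increasing and bounded below.

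The pressure of the bath is non-negative, so $dH/dt\le-\frac32H^2$ and $a^{3/2}$ is a concave function of $t$. Thus
\begin{equation}\label{eq:abound}
a^{3/2}\le1+\tfrac32H_It\,,\qquad a^3\rp=\rho_I\,e^{-\Gp t}\,,\qquad Z_f=b\,\rho_I\,.
\end{equation}
Using $t\,e^{-\Gp t/2}\le2/(e\Gp)$ in Eq.~\eqref{eq:F}, we obtain
\begin{equation}\label{eq:FZ}
\frac{F}{Z_f}\le\frac1\mu\left(\frac3e+\frac{\Gp}{H_I}\right).
\end{equation}
The closed form~\eqref{eq:closed} is therefore guaranteed to be accurate once $\mu\gg BL$.

The bound on the symmetric solution can be strengthened as well. Fix a time $t_1$, and let $G=E_{\rm sym}-2M[Z-Z(t_1)]$ for $t\ge t_1$. By Eq.~\eqref{eq:Esym}, $G$ does not increase, and $\dot G\le-k_AG^2/\ell$ while $G>0$. Hence $G(\infty)\le\ell/(k_A\tau_1)$, where by Eq.~\eqref{eq:abound}
\begin{equation}
\tau_1=\int_{t_1}^\infty\frac{dt}{a^3}\ \ge\ \left[\tfrac32H_I\left(1+\tfrac32H_It_1\right)\right]^{-1}.
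\end{equation}
For $\mu>1$ we choose $\Gp t_1=2\ln\mu$, so that $Z_f-Z(t_1)=Z_f/\mu^2$. Equation~\eqref{eq:mu} gives $H_I^2/\Gp=k_AZ_f/\mu^2$, and we arrive at
\begin{equation}\label{eq:symEMD}
E_{\rm sym}(\infty)\le\frac{Z_f}{\mu^2}\left[\ell\left(\frac92\ln\mu+\frac{3\Gp}{2H_I}\right)+2M\right].
\end{equation}
This is a rigorous form of the familiar saturation of a non-thermal relic by annihilation~\cite{Moroi,Gelmini}. The asymmetric phase does not saturate. At large $\mu$, the ratio $\Omega/\Omega_{\rm sym}$ grows at least as $\mu^2/\ln\mu$.

\section{Sample point}\label{sec:sample}
We take $M=2m$ and $m_X=4m$, and choose the couplings such that $k_A=k_\chi=k_s$. Then
\begin{equation}
\frac{k_t}{k_s}=\frac{98}{289}\,,\qquad\theta=\frac{191}{387}\,,\qquad\kappa\simeq2.22\,,\qquad B\simeq10.5\,,\qquad\ell=12m\,.
\end{equation}
Equation~\eqref{eq:muc} gives $\mu_c<5$ for any $k_c\le k_A$. The instability thus sets in soon after the annihilation of the injected particles becomes relevant, which happens at $\mu\sim1$.

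Consider early matter domination with $\Gp\le10^{-2}H_I$ and $\mu=10^4$. This corresponds, for instance, to $k_A=10^{-6}$~GeV$^{-2}$, $b=10^{-5}$~GeV$^{-1}$ and $\Gp\simeq6\times10^{-19}$~GeV. For a seed $\delta_I=10^{-20}Z_f$, we have $L<46.5$ and $F/Z_f<1.12\times10^{-4}$. Equations~\eqref{eq:main} and~\eqref{eq:symEMD} give
\begin{equation}
0.94<\frac{E}{2\theta mZ_f}<1.002\,,\qquad
E_{\rm sym}<5.1\times10^{-6}\,mZ_f\,,\qquad
\frac{\Omega}{\Omega_{\rm sym}}>1.8\times10^5\,.
\end{equation}
The closed form is accurate to 6\%, whereas the symmetric equations are wrong by more than five orders of magnitude. At such a point, any symmetric result above $\Omega_{\rm sym}h^2=10^{-6}$ in fact corresponds to overabundant DM.

\section{Conclusion}\label{sec:conclusion}
We have extended the $N$-component equations of \MO~7 to unequal densities of particles and antiparticles. The extension can be necessary even for a $C$-invariant model, because a late-decaying field keeps the dark sector away from equilibrium for many expansion times. Cold symmetric steady states are stable against asymmetries with one or two components, and can be unstable with three. In a four-component model, strong injection converts a fraction $\theta$ of the injected particles into asymmetric DM. We have bounded the error of this result for every expansion history.

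The test for the effect is the linear equation~\eqref{eq:asym}. Where it shows a large amplification, it has to be solved together with Eq.~\eqref{eq:mean}. We have not implemented these equations in a code.

Our bounds are statements about the homogeneous equations~\eqref{eq:y} and~\eqref{eq:z}. These assume kinetic equilibrium and tree-level cross sections, and they omit the Boltzmann-suppressed inverse reactions. We have assumed a seed of uniform sign without specifying its origin. A seed whose sign varies in space could lead to domains of particles and antiparticles, and would require a treatment of transport. Finally, the two-component result concerns eigenvalues, and does not exclude transient growth away from a steady state.

\appendix
\section{Appendix}\label{app}
\paragraph{Cross sections.}
The exchange of $X_i$ couples the operator $gA_i\chi_i+g'\chi_j^2/2$ to its adjoint. Its exothermic channels are those labelled $k_s$, $k_t$ and $k_c$ in Eq.~\eqref{eq:reactions}, and the others are elastic or endothermic. A final state with one mediator and one stable dark particle is forbidden by the product of the two $Z_2$ parities, and two mediators are too heavy to be produced. Quartic self-couplings of the individual fields, which stabilize the vacuum, add only elastic scattering. We set the other operators allowed by the symmetry to zero at tree level.

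For initial particles of masses $m_1$ and $m_2$ at rest, and two final particles of velocity $\beta$, one has $v\sigma=\beta|\mathcal M|^2/(32\pi m_1m_2)$. There is an extra factor $1/2$ if the final particles are identical. The squared momentum of the mediator is $(M+m)^2$ for $k_s$, $-m(M-m)$ for $k_t$, and $m^2-M^2$ in each of the two diagrams for $k_c$. With $\beta^2=1-4m^2/(M+m)^2$, and neglecting the mass of $\eta$ and the width of $X_i$,
\begin{gather}
k_s=\frac{\beta\,g^2g'^2}{64\pi Mm\,[m_X^2-(M+m)^2]^2}\,,\qquad
k_t=\frac{\beta\,g^2g'^2}{32\pi Mm\,[m_X^2+m(M-m)]^2}\,,\\
k_c=\frac{g^4\sqrt{1-m^2/M^2}}{8\pi M^2\,(m_X^2+M^2-m^2)^2}\,,\qquad
k_A=k_c+\frac{\lambda_A^2}{64\pi M^2}\,,\qquad
k_\chi=\frac{\lambda_\chi^2}{64\pi m^2}\,.
\end{gather}
Equation~\eqref{eq:ratio} follows from the first line.

\paragraph{An unstable steady state with three components.}
Take a $Z_6$ symmetry with $Q_{\chi_1}=1$, $Q_{\chi_2}=4$, and a self-conjugate particle $A$ with $Q_A=3$. These charges satisfy the assumption of Section~\ref{sec:general}. If $\chi_{1,2}$ have mass $m$ and $A$ has mass $m<M<2m$, all three are stable. Consider the exothermic channels of the interactions $A\chi_1\chi_2^2$ and $\eta\chi_1^2\chi_2$,
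\begin{equation}
A\chi_1\to\bar\chi_2\bar\chi_2:\ k_s\,,\quad
A\chi_2\to\bar\chi_1\bar\chi_2:\ k_t\,,\quad
\chi_1\chi_2\to\bar\chi_1\eta:\ k_\eta\,,\quad
\chi_1\chi_1\to\bar\chi_2\eta:\ k_\eta\,,
\end{equation}
and their conjugates. Each component also annihilates in pairs into $\eta\eta$, which does not contribute to $W$. At $\hat n_1=\hat n_2=n_A=n$, Eq.~\eqref{eq:asym} gives
\begin{equation}
W=n\begin{pmatrix}k_s+4k_\eta&k_t+2k_\eta\\2k_s+2k_\eta&2k_t+k_\eta\end{pmatrix},\qquad
\det W=-3n^2k_\eta\,(k_s-2k_t)\,.
\end{equation}
For $k_s>2k_t$, the matrix $W$ has a negative eigenvalue proportional to $n$. This condition holds, for example, if the first interaction arises from a mediator coupled to $A\chi_1$, with $m_X=4m$ and $M$ close to $2m$, as Eq.~\eqref{eq:ratio} shows.

It remains to realize these densities as a steady state. If the annihilation cross sections are large enough, the collisions deplete each of the three components. By Eqs.~\eqref{eq:mean} and~\eqref{eq:autonomous}, every value of $n/H$ is then a steady state for suitable positive $b_p$. For large enough $n/H$, the negative eigenvalue of $W/H$ lies below $-3/2$, and the mode in Eq.~\eqref{eq:mode} grows.

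\begin{thebibliography}{99}
\bibitem{Moroi} T.~Moroi and L.~Randall, \emph{Wino cold dark matter from anomaly mediated SUSY breaking}, Nucl. Phys. B \textbf{570} (2000) 455 [hep-ph/9906527].
\bibitem{Giudice} G.F.~Giudice, E.W.~Kolb and A.~Riotto, \emph{Largest temperature of the radiation era and its cosmological implications}, Phys. Rev. D \textbf{64} (2001) 023508 [hep-ph/0005123].
\bibitem{Gelmini} G.B.~Gelmini and P.~Gondolo, \emph{Neutralino with the right cold dark matter abundance in (almost) any supersymmetric model}, Phys. Rev. D \textbf{74} (2006) 023510 [hep-ph/0602230].
\bibitem{MO7} G.~B\'elanger, A.~Belyaev, N.~Bernal, F.~Boudjema, S.~Chakraborti, A.~Goudelis and A.~Pukhov, \emph{micrOMEGAs 7: Beyond standard cosmology}, arXiv:2606.06645.
\bibitem{MO6} G.~Alguero et al., \emph{micrOMEGAs 6.0: N-component dark matter}, Comput. Phys. Commun. \textbf{299} (2024) 109133 [2312.14894].
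\bibitem{Shergold} J.D.~Shergold and J.~Spinner, \emph{A universal Boltzmann solver for the early Universe}, arXiv:2612.37781.
\bibitem{Graesser} M.L.~Graesser, I.M.~Shoemaker and L.~Vecchi, \emph{Asymmetric WIMP dark matter}, JHEP \textbf{10} (2011) 110 [1103.2771].
\bibitem{Iminniyaz} H.~Iminniyaz, M.~Drees and X.~Chen, \emph{Relic abundance of asymmetric dark matter}, JCAP \textbf{07} (2011) 003 [1104.5548].
\bibitem{Huh} G.B.~Gelmini, J.-H.~Huh and T.~Rehagen, \emph{Asymmetric dark matter annihilation as a test of non-standard cosmologies}, JCAP \textbf{08} (2013) 003 [1304.3679].
\bibitem{Bas} A.~Bas i Beneito, J.~Herrero-Garc\'ia and D.~Vatsyayan, \emph{Multi-component dark sectors: symmetries, asymmetries and conversions}, arXiv:2207.02874.
\bibitem{Ghosh} A.~Ghosh, D.~Ghosh and S.~Mukhopadhyay, \emph{Asymmetric dark matter from semi-annihilation}, arXiv:2004.07705.
\bibitem{Blinov} N.~Blinov and A.~Hook, \emph{Particle asymmetries from quantum statistics}, arXiv:1703.04759.
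\bibitem{Frank} F.C.~Frank, \emph{On spontaneous asymmetric synthesis}, Biochim. Biophys. Acta \textbf{11} (1953) 459.
\bibitem{Kondepudi} D.K.~Kondepudi and G.W.~Nelson, \emph{Chiral symmetry breaking in nonequilibrium systems}, Phys. Rev. Lett. \textbf{50} (1983) 1023.
\bibitem{Avetisov} V.~Avetisov and V.~Goldanskii, \emph{Mirror symmetry breaking at the molecular level}, Proc. Natl. Acad. Sci. USA \textbf{93} (1996) 11435.
\bibitem{Kramer} E.D.~Kramer, E.~Kuflik, N.~Levi, N.J.~Outmezguine and J.T.~Ruderman, \emph{Heavy thermal dark matter from a new collision mechanism}, Phys. Rev. Lett. \textbf{126} (2021) 081802 [2003.04900].
\bibitem{Bringmann} T.~Bringmann, P.F.~Depta, M.~Hufnagel, J.T.~Ruderman and K.~Schmidt-Hoberg, \emph{Dark matter from exponential growth}, Phys. Rev. Lett. \textbf{127} (2021) 191802 [2103.16572].
\bibitem{Hryczuk} A.~Hryczuk and M.~Laletin, \emph{Dark matter freeze-in from semi-production}, JHEP \textbf{06} (2021) 026 [2104.05684].
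\bibitem{DEramo} F.~D'Eramo and J.~Thaler, \emph{Semi-annihilation of dark matter}, JHEP \textbf{06} (2010) 109 [1003.5912].
\bibitem{Yaguna} C.E.~Yaguna and \'O.~Zapata, \emph{Multi-component scalar dark matter from a $Z_N$ symmetry: a systematic analysis}, arXiv:1911.05515.
\bibitem{Craciun} G.~Craciun and M.~Feinberg, \emph{Multiple equilibria in complex chemical reaction networks: I. The injectivity property}, SIAM J. Appl. Math. \textbf{65} (2005) 1526.
\end{thebibliography}
\end{document}
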